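# Spatio-Orientational Decoherence beyond the Sudden Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the ro-translational master equation of a trapped rigid body in a dilute ideal gas from the many-body Schrödinger equation, with neither a sudden nor a secular approximation. The equation is of Lindblad form and involves the exact inelastic scattering amplitudes. For anisotropic van der Waals-type potentials of any strength, we prove that its trace-norm error vanishes in the low-density limit, uniformly in the inertia of the body. The known equations of spatio-orientational decoherence and of molecular relaxation follow as opposite limiting cases, and neither is uniformly valid. For weak potentials we also obtain a convergence rate that holds at all rotation speeds.

## I. Introduction

The rotation of levitated nanoparticles offers a route to torque sensing and to interference tests with massive objects [1], and rotational decoherence has been measured with a trapped-ion rotor [2]. Planning such experiments requires a reliable description of collisions with the residual gas [3].

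The standard description is due to Stickler, Papendell, and Hornberger [4]; see also [5,6]. It uses the monitoring approach [7], in which Markovian dynamics are assumed, and it keeps the orientation frozen during each collision. This sudden approximation excludes rotational friction, which was later added heuristically [8]. Rigorous results on the sudden limit concern a fixed number of light particles [9].

For small molecules one uses secular master equations instead [7,10,11]. They are backed by Dümcke's low-density limit for a fixed $N$-level system [12]; see also [13], and [14] for an announced extension to continuous spectra. However, they require distinct Bohr frequencies to differ by much more than the collision rate, which fails as the inertia grows. Nonsecular Lindblad equations with error bounds are available for weakly coupled baths [15–17], but gas collisions are rare rather than weak.

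In this article, we establish one master equation for the whole range from molecules to infinitely heavy bodies. We bound its deviation from the exact dynamics by two-body quantities and evaluate the bound for *(i)* potentials of arbitrary strength and *(ii)* weak potentials. We then recover the two known equations as limits. To our knowledge, this is also the first derivation of the configurational decoherence equation of Ref. [4] from the Hamiltonian dynamics of an infinite gas.

Our method is to write the thermal gas exactly as a Poisson stream of wave packets labeled by their arrival times. Wave-packet decompositions of reservoirs appear in [18,19], and the arrival-time states are of Kijowski's type [20]. Streams of packets that scatter one at a time were postulated in one-dimensional collision models [21,22]. Here the stream represents the homogeneous three-dimensional gas, and we prove that the collisions act one at a time. Discarding rare Poisson configurations is familiar from the classical Lorentz gas [23].

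## II. Ro-translational master equation in the arrival-time approach

### A. Microscopic Model

The configuration $q=(\mathbf R,\Omega)$ of the particle consists of its center of mass, confined to an arbitrary but fixed ball, and its orientation. Its Hamiltonian is

$$H_\lambda=\lambda K+V_{\rm tr}(q),\qquad K=\frac{\mathbf P^2}{2M}+\frac12\mathbf J\cdot \mathrm I^{-1}\mathbf J, \tag{1}$$

with Dirichlet boundary conditions and a bounded trapping potential $V_{\rm tr}\ge0$. The parameter $\lambda\in[0,1]$ sets the mass to $M/\lambda$ and the tensor of inertia to $\mathrm I/\lambda$. Linear rotors and rotors with a pinned center of mass are included. In all cases $K$ has compact resolvent.

A gas atom has the Hamiltonian $h=\mathbf p^2/2m$. It interacts with the particle through a real potential obeying

$$|V(\mathbf r,q)|\le w(r)=w_0(1+r/r_0)^{-s},\qquad s>4. \tag{2}$$

We take $q\mapsto V(\cdot,q)$ to be twice continuously differentiable in the supremum norm, up to the boundary. This covers anisotropic van der Waals potentials ($s=6$) with a core of any finite height. Bound states and resonances are allowed.

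The gas is ideal and obeys Maxwell-Boltzmann statistics, with density $n_{\rm g}$, inverse temperature $\beta$, and normalized momentum distribution $\mu(p)$. Its grand canonical state is

$$\rho_{\rm gas}=e^{-\operatorname{tr}\hat n}\bigoplus_{N\ge0}\frac{\hat n^{\otimes N}}{N!},\qquad \hat n=z\,e^{-\beta h/2}\,\Xi\,e^{-\beta h/2}, \tag{3}$$

where $z=n_{\rm g}(2\pi\hbar^2\beta/m)^{3/2}$. The cutoff $0\le\Xi\le1$, for instance the indicator of a large volume, makes $\hat n$ trace class.

We evolve $\rho(0)\otimes\rho_{\rm gas}$ with $H_\lambda+\sum_j[h_j+V(\mathbf r_j,q)]$, trace out the gas, and let $\Xi\to1$ strongly. This defines the exact state $\rho_{\rm ex}(t)$.

### B. Nonsecular Master Equation

For each partial wave $\alpha=(l,m_l)$ about the trap center we introduce a normalized packet, together with a common arrival rate,

$$|\alpha\rangle=\sqrt\beta\int_0^\infty dE\,e^{-\beta E/2}|E,l,m_l\rangle,\qquad \kappa=\frac{z}{2\pi\hbar\beta}. \tag{4}$$

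Let $S=S_\lambda=1+iT$ be the scattering operator of the particle and one atom, with free Hamiltonian $H_{\rm f}=H_\lambda+h$. The master equation is

$$\partial_t\rho=-\frac i\hbar[H_\lambda,\rho]+\mathcal L_\lambda\rho,\qquad \mathcal L_\lambda\rho=\kappa\sum_\alpha(\Lambda_\alpha\rho-\rho), \tag{5}$$

where $\Lambda_\alpha\rho=\operatorname{tr}_{\rm g}[S(\rho\otimes|\alpha\rangle\langle\alpha|)S^\dagger]$.

The proofs use this form, but it can be rewritten in terms of scattering amplitudes. For $\lambda>0$ let $H_\lambda|a\rangle=E_a|a\rangle$. The on-shell kernel of $T$ is $\sqrt{pp'}f_{ba}(\mathbf p',\mathbf p)/2\pi\hbar$, where $f_{ba}$ is the amplitude for the transition $a\to b$. We take the gas trace in the momentum basis, turn the sum over $\alpha$ into an integral over directions, and use unitarity and $\kappa\beta e^{-\beta p^2/2m}=(2\pi\hbar)^2n_{\rm g}\mu(p)$. This gives

$$\mathcal L_\lambda\rho=-\frac i\hbar[H_{\rm g},\rho]+\frac{n_{\rm g}}m\int d^3p'\int d^2n\Big(A_{\mathbf p'\mathbf n}\rho A_{\mathbf p'\mathbf n}^\dagger-\tfrac12\{A_{\mathbf p'\mathbf n}^\dagger A_{\mathbf p'\mathbf n},\rho\}\Big), \tag{6}$$

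with $H_{\rm g}=-\frac{\hbar\kappa}2\sum_\alpha\langle\alpha|T+T^\dagger|\alpha\rangle$ and

$$A_{\mathbf p'\mathbf n}=\sum_{a,b}\sqrt{p_{ba}\,\mu(p_{ba})}\;f_{ba}(\mathbf p',p_{ba}\mathbf n)\,|b\rangle\langle a|. \tag{7}$$

Here $p_{ba}^2=p'^2+2m(E_b-E_a)$, and only terms with $p_{ba}^2>0$ are kept.

All transitions leading to the same outgoing momentum thus add coherently, each with its own incoming energy. The square-root weights are the collisional counterpart of those in the weak-coupling equations of Refs. [15,24].

### C. Range of Validity

Denote the trace distance by $D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$, and let $\rho(t)$ solve Eq. (5).

**Theorem.** *(a) For all finite $\theta$ and $\mathcal E$,*

$$\lim_{n_{\rm g}\to0}\ \sup\, D\big(\rho_{\rm ex}(t),\rho(t)\big)=0, \tag{8}$$

*where the supremum runs over all $\lambda\in[0,1]$, all times $0\le\kappa t\le\theta$, and all initial states with $\operatorname{tr}[H_\lambda\rho(0)]\le\mathcal E$.*

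*(b) If $\lambda\to0$ together with $n_{\rm g}\to0$, at any relative rate, the error also vanishes when $\mathcal L_\lambda$ is replaced by $\mathcal L_0$.*

*(c) Suppose that $V$ vanishes for $r>r_0$, that $|V|\le w_0$, and that $2mw_0r_0^2\le\hbar^2$. Then, for every $\sigma<1/5$, all $z\le1$, all $t\ge0$, and all initial states,*

$$D\big(\rho_{\rm ex}(t),\rho(t)\big)\le C_\sigma\,z^\sigma(1+\kappa t), \tag{9}$$

*with $C_\sigma$ independent of the particle's mass, inertia, and trapping potential.*

The condition $\kappa t\le\theta$ fixes the mean number of collisions. No condition is placed on level spacings or on the angle through which the particle turns during a collision.

In Secs. III–V we set $\hbar=2m=1$, and $C$ denotes constants independent of $\lambda$ and $n_{\rm g}$.

## III. Reduction to Single Collisions

We work in the interaction picture, where $V(u)=e^{iH_{\rm f}u}Ve^{-iH_{\rm f}u}$. Since $w$ acts on the atom alone, Eq. (2) implies

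$$\|V(u)\Psi\|\le\|we^{-ihu}\Psi\|. \tag{10}$$

We repeatedly use Duhamel's inequality. If $U$ and $U'$ are generated by $V$ and $V'$, then $\|(U-U')\Psi\|\le\int du\,\|[V(u)-V'(u)]U'(u)\Psi\|$.

### A. Thermodynamic Limit

We first check that $\rho_{\rm ex}(t)$ exists and is independent of the cutoff. An operator $f(\mathbf r)g(\mathbf p)$ is trace class if $f$ and $g$ remain square integrable after multiplication by $(1+|\cdot|)^{d}$ for some $d>3/2$ [25, Thm. XI.21]. This applies to $we^{-\beta h/2}$.

Expand the reduced state in a Dyson series, and group the $k$ interaction vertices according to the atom they involve. A partition into $b$ groups can be assigned to $N$ atoms in $N!/(N-b)!$ ways, so the sum over $N$ cancels the normalization in (3). Each partition therefore contributes the gas trace of one $k$-fold commutator acting on $\rho(0)\otimes\hat n^{\otimes b}$.

In each of the $2^k$ resulting products, write $V=(V/w)w$. Every factor $\hat n$ then occurs in the combination

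$$we^{-ihu}\hat n=z\,(we^{-\beta h/2})\,e^{-ihu}\,\Xi\,e^{-\beta h/2}$$

or its adjoint. This converges in trace norm as $\Xi\to1$ strongly.

The integrand of each partition is bounded by $c^k$, with $c=2\max(w_0,z\|we^{-\beta h/2}\|_1)$. The numbers $B_k$ of partitions satisfy $\sum_kB_k(ct)^k/k!=\exp(e^{ct}-1)<\infty$. Dominated convergence proves the claim.

### B. Thermal Wave Packets

We are thus free to choose a convenient cutoff. Let $\Xi$ vanish for $l>L'$ and have the energy kernel $\int_{-\Theta}^{\Theta}dt'\,e^{i(E-E')t'}/2\pi$ in every other partial wave. By Plancherel's theorem $0\le\Xi\le1$, and $\Xi\to1$ as $\Theta,L'\to\infty$. Then

$$\hat n=\kappa\sum_{\alpha:\,l\le L'}\int_{-\Theta}^{\Theta}dt'\,e^{iht'}|\alpha\rangle\langle\alpha|e^{-iht'}. \tag{11}$$

Hence (3) is exactly a mixture of the product states $\bigotimes_je^{iht_j}|\alpha_j\rangle$. In each partial wave, the arrival times $t_j$ form an independent Poisson process of rate $\kappa$.

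The packets overlap with the potential only briefly:

$$g_l(u):=\|we^{-ihu}|\alpha\rangle\|\le C(l+1)^{-s/2}(1+|u|)^{-5/4}. \tag{12}$$

To show this, set $\nu=l+\frac12$, $\zeta=\beta/2+iu$, and $y=r^2/4\zeta$. The reduced radial function of $|E,l,m_l\rangle$ is $\sqrt{r/2}\,J_\nu(\sqrt E r)$. That of the evolved packet is therefore [26, §13.3]

$$\psi_l(r,u)=\sqrt{2\beta r}\int_0^\infty dk\,kJ_\nu(kr)e^{-\zeta k^2}=\sqrt{\frac{\beta r}2}\,\frac{\Gamma(\frac\nu2+1)}{\Gamma(\nu+1)}\,\frac{y^{\nu/2}}{\zeta}\,{}_1F_1\big(\tfrac\nu2+1;\nu+1;-y\big).$$

By Euler's integral, the hypergeometric function is an average of $e^{-yx}$ over $x\in[0,1]$. Its modulus is at most one because $\operatorname{Re}y\ge0$.

Let $r_1^2=\nu|\zeta|$. For $r\le r_1$, Stirling's formula and $2\nu\ge1$ give

$$|\psi_l|^2\le\frac{Cr}{|\zeta|^2}\Big(\frac e8\Big)^\nu\Big(\frac r{r_1}\Big)^{2\nu}\le C\Big(\frac e8\Big)^\nu\frac{r^2}{|\zeta|^{5/2}}.$$

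This region contributes at most $C(e/8)^\nu|\zeta|^{-5/2}$ to $g_l^2$. The region $r>r_1$ contributes at most $w(r_1)^2\le C(\nu|\zeta|)^{-s}$. This proves (12).

With $G_l=\int du\,g_l(u)$, it follows that

$$\Delta_L:=\sum_{l>L}(2l+1)G_l\le C(L+1)^{2-s/2}, \tag{13}$$

which tends to zero since $s>4$.

### C. Duration of a Collision

Let $U(u,u')$ be the two-body propagator. The wave operators are the strong limits $W_\pm=\lim_{u\to\pm\infty}U(0,u)$, and $S=W_+^\dagger W_-$.

For bounded $V$, Birman's theorem states that the $W_\pm$ exist and have the same range if $V\,1_I(H_{\rm f})$ is trace class for every bounded interval $I$ [25, Thm. XI.10]. For $\lambda>0$ this holds because only finitely many levels of $H_\lambda$ contribute and $we^{-\beta h/2}$ is trace class. For $\lambda=0$ it holds at each fixed $q$, and $S_0$ acts as the scattering operator $S(q)$ of the static potential $V(\cdot,q)$. Since $H_{\rm f}$ is absolutely continuous, $S$ is unitary, and it commutes with $H_{\rm f}$.

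We read $|\alpha\rangle$ also as the map $\chi\mapsto\chi\otimes|\alpha\rangle$, so that norms of expressions such as $S|\alpha\rangle$ are operator norms. From $S-1=W_+^\dagger(W_--W_+)$ and (10) one finds $\|(S-1)|\alpha\rangle\|\le G_l$. The sum in (5) thus converges in norm, and (5) generates a completely positive, trace-preserving semigroup.

Now fix $L$. We call a finite-rank projection $Q$ on the atom's Hilbert space *admissible* if its range contains all packets with $l\le L$ and if

$$\eta(\tau):=\int_{|u|>\tau}du\,\|we^{-ihu}Q\| \tag{14}$$

is finite at $\tau=0$. Then $\eta(\tau)\to0$ as $\tau\to\infty$, and $\eta$ does not depend on $\lambda$. The packets qualify by (12), and so does any $f\in L^1\cap L^2$, because $\|e^{-ihu}f\|_\infty\le\|f\|_1|4\pi u|^{-3/2}$. Admissible projections can therefore be chosen to increase strongly to the identity.

Write $U_\tau=U(\tau,-\tau)$ and $Q^\perp=1-Q$. Every $\Phi=Q\Phi$ with $\|\Phi\|\le1$ satisfies

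$$\|(S-U_\tau)\Phi\|\le\eta(\tau)+2\min\big(\|Q^\perp S\Phi\|,\|Q^\perp U_\tau\Phi\|\big). \tag{15}$$

Indeed, the isometries $X_\pm=U(\pm\tau,0)W_\pm$ obey $\|(X_\pm-1)Q\|\le\eta_\pm$, where $\eta_\pm$ are the two halves of (14). Since $X_+^\dagger-1=X_+^\dagger(1-X_+)$, also $\|(X_+^\dagger-1)Q\|\le\eta_+$. The identities $S=X_+^\dagger U_\tau X_-$ and $X_+S=U_\tau X_-$ bound the left side of (15) by

$$\eta_-+\|(X_+^\dagger-1)U_\tau\Phi\|\qquad\text{and}\qquad \eta_-+\|(X_+-1)S\Phi\|,$$

respectively. Inserting $Q+Q^\perp$ gives (15). The argument is unaffected by spectator degrees of freedom.

### D. Many-Body Error Bound

Let $\rho_L$ solve (5) with the sum restricted to $l\le L$, and let $\gamma=\kappa(L+1)^2$ be the total arrival rate of these partial waves. The part of the scattered wave missed by $Q$ is measured by the Hilbert-Schmidt norm

$$\delta=\sup_{l\le L,\ 0\le u\le t}\big\|Q^\perp S|\alpha\rangle\,\rho_L(u)^{1/2}\big\|_2 .$$

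For every initial state, every $L$ and $\tau$, and every admissible $Q$, we claim

$$D\big(\rho_{\rm ex}(t),\rho(t)\big)\le2\kappa t\Delta_L+4\gamma\tau+\gamma t\,\big[2\gamma\tau+3\eta(\tau)+4\delta\big]. \tag{16}$$

To prove this, take $L'>L$ and $\Theta>t+\tau$, and purify $\rho(0)$ to a vector $\chi$. We consider one realization $\Psi=\chi\otimes\bigotimes_je^{iht_j}|\alpha_j\rangle$ of (11). The trace distance is convex and bounded by the distance of purifications, so it suffices to average vector norms.

*Step 1: overlapping collisions.* Discard the realization if an atom with $l\le L$ arrives within $\tau$ of $0$ or $t$, or if two such atoms arrive in $[0,t]$ less than $2\tau$ apart. This has probability at most $4\gamma\tau+2\gamma^2\tau t$.

*Step 2: distant atoms.* Decouple all atoms with $l_j>L$ or $t_j\notin[-\tau,t+\tau]$. By Duhamel's inequality each costs at most $\int_0^tdu\,g_{l_j}(u-t_j)$. The mean total cost is at most $\kappa t\Delta_L+\gamma t\eta$.

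*Step 3: the remaining atoms.* Label them by $t_1<\dots<t_N$. Their windows $[t_j-\tau,t_j+\tau]$ are disjoint and lie in $[0,t]$. Let $S_j$ be $S$ acting on the particle and atom $j$, and let $Q_j=e^{iht_j}Qe^{-iht_j}$ act on atom $j$. Define

$$\Psi_j=S_j\cdots S_1\Psi,\qquad \Phi_j=Q_j\cdots Q_1\Psi_j,\qquad d_j=\|Q_j^\perp\Psi_j\|,$$

with $\Phi_0=\Psi$. Since $Q_i$ commutes with $S_j$ for $i\ne j$,

$$\Phi_j=Q_jS_j\Phi_{j-1},\qquad\|Q_j^\perp S_j\Phi_{j-1}\|\le d_j,\qquad\|\Psi_N-\Phi_N\|\le\sum_jd_j .$$

Moreover, each $\Phi_j$ lies in the range of every $Q_i$.

Cut $[0,t]$ at the right ends of the windows. On the $j$th piece, compare the exact evolution of $\Phi_{j-1}$ with the evolution in which only atom $j$ interacts, and only during its window. On the last piece, compare with no interaction at all.

Whenever the interaction of atom $i$ is omitted, we have $|u-t_i|\ge\tau$ and the comparison state lies in the range of $Q_i$. By (10) and (14), the Duhamel errors of all pieces together are at most $\eta$ per atom.

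The $j$th comparison evolution ends in $e^{iH_{\rm f}t_j}U_\tau e^{-iH_{\rm f}t_j}\Phi_{j-1}$. By (15) and $[S,H_{\rm f}]=0$, this is within $\eta+2d_j$ of $S_j\Phi_{j-1}$, and hence within $\eta+3d_j$ of $\Phi_j$. The exact evolution is unitary, so the errors add. The evolved state therefore differs from $\Psi_N$ by at most $\sum_j(2\eta+4d_j)$.

*Step 4: averaging.* The vector $\Psi_N$ is defined for every realization by ordering the arrivals with $l\le L$ in $[0,t]$. Trace out the atoms and return to the Schrödinger picture. Because $[S,H_{\rm f}]=0$, the particle evolves with $H_\lambda$ and undergoes the map $\Lambda_{\alpha_j}$ at each time $t_j$. The Poisson average of this process is $\rho_L(t)$.

Arrivals before a time $u$ are independent of an arrival at $u$. Given such an arrival, the mean of $d_j^2$ is thus $\|Q^\perp S|\alpha_j\rangle\rho_L(u)^{1/2}\|_2^2\le\delta^2$. By Jensen's inequality, the mean error of Step 3 is at most $\gamma t(2\eta+4\delta)$.

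Finally, $D(\Lambda_\alpha\rho,\rho)\le G_l$ and contractivity give $D(\rho_L(t),\rho(t))\le\kappa t\Delta_L$. Adding all terms and removing the cutoff proves (16).

## IV. Scattering off Strong Potentials

It remains to make $\delta$ small for all $\lambda$ with a single $Q$. Fix $L$ and an energy $E_c$, and let $\Pi_\lambda$ project onto $H_\lambda\le E_c$. We show that for every $\epsilon>0$ there is an admissible $Q$ with

$$\|Q^\perp S_\lambda|\alpha\rangle\Pi_\lambda\|\le16\epsilon\qquad\text{for all }\lambda\in[0,1],\ l\le L, \tag{17}$$

and that

$$\lim_{\lambda\to0}\|(S_\lambda-S_0)|\alpha\rangle\Pi_\lambda\|=0. \tag{18}$$

Enlarging $Q$ only improves (17), and $[0,1]$ is compact. It is therefore enough to prove (17) in a neighborhood of each $\lambda_*$. We use that, by (15),

$$\|Q^\perp U_\tau\Phi\|\le\eta+3\|Q^\perp S\Phi\|,\qquad\|Q^\perp S\Phi\|\le\eta+3\|Q^\perp U_\tau\Phi\|. \tag{19}$$

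### A. Finite Inertia

Let $\lambda_*>0$. For $\lambda\ge\lambda_*/2$, the unit ball in the range of $\Pi_\lambda$ lies in the compact set

$$\mathcal B=\{\chi:\ \|\chi\|\le1,\ \langle\chi|K|\chi\rangle\le2E_c/\lambda_*\}.$$

The vectors $\Phi=\chi\otimes|\alpha\rangle$ with $\chi\in\mathcal B$ and $l\le L$ then also form a compact set. We can thus choose $Q$ with $\|Q^\perp S_{\lambda_*}\Phi\|\le\epsilon$ for all of them, and then $\tau$ with $\eta(\tau)\le\epsilon$. By (19), $\|Q^\perp U_\tau\Phi\|\le4\epsilon$ at $\lambda_*$.

As $\lambda\to\lambda_*$, the operators $H_\lambda$ converge on their common domain, so their unitary groups converge strongly. By the Dyson series, $U_\tau$ converges strongly as well, and hence uniformly on compact sets. Near $\lambda_*$ we therefore have $\|Q^\perp U_\tau\Phi\|\le5\epsilon$, and (19) gives (17).

### B. Large Inertia

At $\lambda_*=0$ the number of accessible levels diverges, and we use compactness of the configuration space instead. On the range of any admissible projection, the limits defining $W_\pm(q)$ are uniform in $q$. Thus $W_\pm(q)$ is strongly continuous in $q$. It follows that $S(q)$ is weakly continuous and, being unitary, strongly continuous.

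The vectors $S(q)|\alpha\rangle$ with $l\le L$ therefore form a compact set. We choose $Q$ with $\|Q^\perp S_0|\alpha\rangle\|\le\epsilon$, and $\tau$ with $\eta(\tau)\le\epsilon$.

Let $Y(u)$ be the propagator $U(u,-\tau)$ at $\lambda=0$. It is a function of $q$ with values in the unitary operators of the atom. By its Dyson series, its first two $q$-derivatives are bounded for $|u|\le\tau$. In the metric defined by the kinetic energy, $[K,Y]=-2\nabla Y\cdot\nabla-\nabla^2Y$ and $\|\nabla\chi\|^2=\langle\chi|K|\chi\rangle$. Hence

$$\|[H_\lambda,Y(u)]\,\Pi_\lambda\|\le C_\tau\big(\sqrt{\lambda E_c}+\lambda\big)=:b_\lambda .$$

The operator $\tilde Y(u)=e^{iH_\lambda u}Y(u)e^{-iH_\lambda u}$ satisfies $\tilde Y(-\tau)=1$ and

$$i\partial_u\tilde Y=V(u)\tilde Y-e^{iH_\lambda u}[H_\lambda,Y]e^{-iH_\lambda u}.$$

Since $\Pi_\lambda$ commutes with $H_\lambda$, it follows that $\|[U_\tau-\tilde Y(\tau)]\Pi_\lambda\|\le2\tau b_\lambda$. Likewise, $\|[\tilde Y(\tau)-Y(\tau)]\Pi_\lambda\|\le\tau b_\lambda$. For small $\lambda$ we thus have

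$$\|[U_\tau-Y(\tau)]\Pi_\lambda\|\le\epsilon.$$

Equation (19) gives $\|Q^\perp Y(\tau)|\alpha\rangle\|\le4\epsilon$. Hence $\|Q^\perp U_\tau|\alpha\rangle\Pi_\lambda\|\le5\epsilon$, which yields (17).

Applying (15) to both ends of the chain $S_\lambda,\,U_\tau,\,Y(\tau),\,S_0$ bounds the norm in (18) by $11\epsilon+\epsilon+3\epsilon$ for small $\lambda$. As $\epsilon$ is arbitrary, (18) follows.

### C. Low-Density Limit

Each packet has mean energy $1/\beta$. Since $S$ conserves $H_{\rm f}$ and $h\ge0$, each map $\Lambda_\alpha$ raises the particle's mean energy by at most $1/\beta$. For $\kappa u\le\theta$,

$$\operatorname{tr}[H_\lambda\rho_L(u)]\le\mathcal E':=\mathcal E+\theta(L+1)^2/\beta .$$

Markov's inequality and (17) then give $\delta\le16\epsilon+\sqrt{\mathcal E'/E_c}$.

In (16) we now choose successively:

1. $L$, so that $\theta\Delta_L$ is small;
2. $E_c$ and then $Q$, so that $\theta(L+1)^2\delta$ is small;
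3. $\tau$, so that $\theta(L+1)^2\eta(\tau)$ is small.

None of these choices depends on $\lambda$, $n_{\rm g}$, or the initial state. The remaining terms are of order $\kappa\tau$ and vanish as $n_{\rm g}\to0$. This proves part (a).

For part (b), truncate both master equations at $L$ and apply Duhamel's formula to the two semigroups. The solutions with $\mathcal L_\lambda$ and $\mathcal L_0$ differ in trace distance by at most

$$2\theta\Delta_L+\theta(L+1)^2\Big[\max_{l\le L}\|(S_\lambda-S_0)|\alpha\rangle\Pi_\lambda\|+2\sqrt{\mathcal E'/E_c}\Big].$$

By (18) this becomes arbitrarily small for suitable $L$ and $E_c$ as $\lambda\to0$, independently of the density. Together with (a), this proves (b).

## V. Scattering off Weak Potentials

Under the conditions of part (c), no projection $Q$ is needed. Let $B$ be the indicator of $r\le r_0$ and take $w=w_0B$. Equation (12) then holds for every $s$.

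Set $k(u)=w_0\|Be^{-ihu}B\|$ for $u>0$, and $k(u)=0$ otherwise. The free propagator gives

$$k(u)\le w_0\min\big[1,(u_0/u)^{3/2}\big],\qquad u_0=\frac{(4\pi r_0^3/3)^{2/3}}{4\pi}.$$

Thus $\bar k:=\int du\,k(u)\le3w_0u_0<0.63$.

Let $\tilde U(u)$ be the two-body propagator with the interaction switched on only during $[-\tau,\tau]$, and set $x_\alpha(u)=\|we^{-ihu}\tilde U(u)|\alpha\rangle\|$. The integral equation for $\tilde U$ and $V=BV$ imply $x_\alpha\le g_l+k*x_\alpha$. Since $x_\alpha$ is bounded, iteration gives $x_\alpha\le\sum_{n\ge0}k^{*n}*g_l$.

For $0<c<1/4$, both $k$ and $g_l$ have finite moments of order $c$. As $|u|^c$ is subadditive, the corresponding moment of the $n$th term is at most $C(n+1)(0.63)^n(l+1)^{-s/2}$. Therefore

$$a_l:=\int_{|u|>\tau}du\sum_{n\ge0}(k^{*n}*g_l)(u)\le C(l+1)^{-s/2}\tau^{-c}. \tag{20}$$

We now repeat Sec. III D. In Step 2 we use $\int_{|u|>\tau}du\,g_l\le a_l$. In Step 3 we compare directly with the evolution in which every atom interacts only in its own window.

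Earlier collisions only fix the state that atom $j$ encounters, and later ones do not act on this atom. Its Duhamel error is thus at most $\int_{|u|>\tau}du\,x_{\alpha_j}\le a_{l_j}$. The same estimate for a single atom gives $\|(U_{\tau'}-U_\tau)|\alpha\rangle\|\le a_l$ for $\tau'>\tau$. Since $U_{\tau'}\to S$ weakly, replacing $U_\tau$ by $S$ costs another $a_{l_j}$.

The term $\gamma t(3\eta+4\delta)$ in (16) is thereby replaced by $3\kappa t\sum_l(2l+1)a_l$, so that

$$D\big(\rho_{\rm ex}(t),\rho(t)\big)\le C\kappa t\big[(L+1)^{2-s/2}+\tau^{-c}\big]+4\gamma\tau+2\gamma^2\tau t .$$

Choose $\tau=z^{-4/5}$ and $L=\lceil z^{-\epsilon}\rceil$. The four terms then carry the powers $\epsilon(s/2-2)$, $4c/5$, $1/5-2\epsilon$, and $1/5-4\epsilon$ of $z$, up to factors $\kappa t$. Taking $\epsilon$ small, $c$ close to $1/4$, and $s$ large proves (9).

No energy bound was used, so the result holds for arbitrarily fast rotation. It also controls a number of collisions that diverges as $z\to0$.

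## VI. Limiting Master Equations

### A. Configurational Decoherence

At $\lambda=0$ the scattering is elastic and diagonal in $q$. The steps leading to (6) then give, with $p=|\mathbf p'|$,

$$A_{\mathbf p'\mathbf n}=\sqrt{p\,\mu(p)}\;e^{i\mathbf R\cdot(p\mathbf n-\mathbf p')/\hbar}f(\mathbf p',p\mathbf n;\Omega). \tag{21}$$

This reproduces Eqs. (8) and (9) of Ref. [4], and $H_{\rm g}$ becomes the forward-scattering shift found there. Part (b) thus derives that equation from the many-body dynamics.

The generator $\mathcal L_0$ multiplies $\langle q|\rho|q'\rangle$ by $-\mathcal F(q,q')$, where

$$\mathcal F(q,q')=\kappa\sum_\alpha\big[1-\langle\alpha|S^\dagger(q')S(q)|\alpha\rangle\big]. \tag{22}$$

This function is continuous and vanishes for $q=q'$. Its real part $F\ge0$ is the localization rate of Ref. [4].

### B. Secular Relaxation

Now let $n_{\rm g}\to0$ at fixed $\lambda>0$ and fixed $\kappa t$. Since $H_\lambda$ has discrete spectrum, the interaction-picture generator is almost periodic on each state. The standard averaging argument [27], applied to each term of the Dyson series, replaces it by its time average $\bar{\mathcal L}_\lambda$. This splits (7) into components of fixed $E_b-E_a$ and gives the secular equation of Refs. [7,11,12].

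The Gibbs state $\rho_\beta=e^{-\beta H_\lambda}/Z$ is stationary under $\bar{\mathcal L}_\lambda$. Only matrix elements with $E_a=E_b$ survive the average. For these, energy conservation combines the Boltzmann weights of particle and packet into

$$\langle a|\mathcal L_\lambda\rho_\beta|b\rangle=\frac{\kappa\beta}Z\sum_\alpha\int_{E_a}^\infty dE\,e^{-\beta E}\big[iT_E-iT_E^\dagger+T_ET_E^\dagger\big]_{a\alpha,b\alpha}, \tag{23}$$

where $T_E$ is the on-shell matrix at total energy $E$. The bracket vanishes because $SS^\dagger=1$.

### C. Breakdown of the Two Approximations

Neither limiting equation can replace (5) in part (a), provided that the gas causes any localization at all, $F\not\equiv0$.

For the sudden approximation, fix $\lambda>0$ and start in $\rho_\beta$. By (8) and (23), the exact state stays at $\rho_\beta$ in the low-density limit. The approximate state evolves with the time average $\bar{\mathcal L}_0$ of $\mathcal L_0$, for which

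$$\operatorname{tr}(\rho_\beta\bar{\mathcal L}_0\rho_\beta)=\operatorname{tr}(\rho_\beta\mathcal L_0\rho_\beta)=-\int dq\,dq'\,F(q,q')\,|\langle q|\rho_\beta|q'\rangle|^2 .$$

This is negative because the heat kernel is strictly positive in the interior. The approximate state therefore moves a finite distance from $\rho_\beta$ at finite $\kappa t$.

For the secular approximation, take $V_{\rm tr}=0$ and let $\lambda\to0$ first. The time average is then over the flow of $K$ for every $\lambda$. By (18), the solution of (5) tends to $e^{t\mathcal L_0}\rho(0)$, while the secular solution tends to $e^{t\bar{\mathcal L}_0}\rho(0)$.

These agree for all finite-energy states and all times only if $\mathcal L_0=\bar{\mathcal L}_0$. Multiplication by $\mathcal F$ would then commute with $K_q-K_{q'}$. The first-order part of this commutator forces $\nabla_q\mathcal F=\nabla_{q'}\mathcal F=0$ as distributions, so that $\mathcal F=0$, contrary to assumption. The discrepancy depends on the density only through $\kappa t$, and so it persists as $n_{\rm g}\to0$.

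## VII. Conclusions

We obtained a Lindblad equation for the rotation and translation of a trapped rigid body in a thermal gas, and proved that it becomes exact at low density, uniformly in the inertia. It accounts for energy exchange during collisions while keeping the interference between transitions that produces spatio-orientational localization. It contains the sudden and the secular master equations as limits and remains valid where each of them fails.

The proof assumes a bounded trap, a bounded potential, and Maxwell-Boltzmann statistics. It does not cover the untrapped particle of finite mass or photon scattering, both of which were also considered in Ref. [4]. For strong potentials, the uniform statement holds at bounded energy and for a bounded mean number of collisions, and it comes without a rate. Equation (16) reduces the search for such a rate to a two-body scattering problem.

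## References

[1] B. A. Stickler, K. Hornberger, and M. S. Kim, Nat. Rev. Phys. **3**, 589 (2021).

[2] N. Glikin *et al.*, Phys. Rev. Lett. **134**, 033601 (2025).

[3] F. J. Headley *et al.*, arXiv:2605.19125.

[4] B. A. Stickler, B. Papendell, and K. Hornberger, Phys. Rev. A **94**, 033828 (2016); arXiv:1607.04508.

[5] C. Zhong and F. Robicheaux, Phys. Rev. A **94**, 052109 (2016).

[6] B. Papendell, B. A. Stickler, and K. Hornberger, New J. Phys. **19**, 122001 (2017).

[7] K. Hornberger, Europhys. Lett. **77**, 50007 (2007).

[8] B. A. Stickler, B. Schrinski, and K. Hornberger, Phys. Rev. Lett. **121**, 040401 (2018).

[9] R. Adami, R. Figari, D. Finco, and A. Teta, Commun. Math. Phys. **268**, 819 (2006).

[10] A. Smirne and B. Vacchini, Phys. Rev. A **82**, 042111 (2010).

[11] M. Gaida, G. Gasbarri, and S. Nimmrichter, arXiv:2506.21394.

[12] R. Dümcke, Commun. Math. Phys. **97**, 331 (1985).

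[13] L. Accardi and Y. G. Lu, J. Phys. A **24**, 3483 (1991).

[14] I. A. Lopatin and A. N. Pechen, conference abstract, mathnet.ru/PresentFiles/43286.

[15] F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).

[16] M. Scandi and Á. M. Alhambra, arXiv:2505.20064.

[17] J.-H. Pei and J.-F. Chen, arXiv:2611.24911.

[18] K. Hornberger and J. E. Sipe, Phys. Rev. A **68**, 012105 (2003).

[19] T. Martin and R. Landauer, Phys. Rev. B **45**, 1742 (1992).

[20] J. Kijowski, Rep. Math. Phys. **6**, 361 (1974).

[21] S. L. Jacob, M. Esposito, J. M. R. Parrondo, and F. Barra, PRX Quantum **2**, 020312 (2021).

[22] J. Tabanera-Bravo, J. M. R. Parrondo, M. Esposito, and F. Barra, Phys. Rev. Lett. **130**, 200402 (2023).

[23] H. Spohn, Rev. Mod. Phys. **52**, 569 (1980).

[24] G. Kiršanskas, M. Franckié, and A. Wacker, Phys. Rev. B **97**, 035432 (2018).

[25] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, 1979).

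[26] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[27] E. B. Davies, Math. Ann. **219**, 147 (1976).
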